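\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\hdr}[1]{\medskip\noindent\textbf{#1}}

\title{Count Probes, Skip Simulations: A Short Proof for\\ Online Stochastic Matching with Timeouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Stochastic Matching with Timeouts, buyers arrive from a known distribution, and each is willing to look at a limited number of items. Brubach, Sankararaman, Srinivasan, and Xu gave a framework that turns a probing strategy for one buyer into an online algorithm. Its guarantee against the standard LP depends on the strategy and is $0.4621$ for the one they use. Their argument involves dependent rounding, a correlation inequality, and Monte Carlo estimates whose errors are tracked across all rounds.

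We give an elementary proof that needs none of these. A two-state rule for counting probes makes the timeout harmless, so that every available edge can be matched with an exactly known probability. A geometric sum then gives the ratio $0.4685$. Adding item prices gives $0.5017$, which exceeds the framework's guarantee for every admissible strategy. Both bounds hold for arbitrary arrival rates and any number of rounds.
\end{abstract}

\section{Introduction}

A store holds one copy of each item in a set $U$ and expects $n$ buyers. It shows each buyer items one after another, until the buyer makes a purchase or loses interest. The store knows the set $V$ of buyer types and how often each type occurs, and it wants to maximize its expected profit.

Bansal et al.~\cite{Bansal} formalized this as \emph{Online Stochastic Matching with Timeouts}. The input is a bipartite graph $G=(U,V,E)$. Each edge $e$ has a weight $w_e\ge0$ and a probability $p_e$. Each type $v$ has an integer timeout $t_v$ and an arrival rate $r_v>0$, where $\sum_v r_v=n$. In each of $n$ independent rounds, a new buyer arrives and has type $v$ with probability $r_v/n$. We may then probe up to $t_v$ distinct edges from $v$ to unmatched items. A probe of $e$ succeeds independently with probability $p_e$. The first success matches the edge, earns $w_e$, and ends the round.

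We give a short proof of the main guarantee of Brubach, Sankararaman, Srinivasan, and Xu~\cite{BSSX} for this problem, stated below as Theorem~\ref{thm:main}.

\hdr{Related Work.}
The ratios $0.12$ of \cite{Bansal}, $0.24$ of Adamczyk et al.~\cite{AGM}, and $0.46$ of \cite{BSSX} are measured against the standard LP. Fata, Ma, and Simchi-Levi~\cite{FMS} showed that no online algorithm beats $1-\ln(2-1/\eu)\approx0.5101$ against this LP. They also derived that ratio through the framework of \cite{BSSX}, assuming that each type has either no effective timeout or total edge probability at most one.

Brubach et al.~\cite{BGMS} and Borodin, MacRury, and Rakheja~\cite{BMR} obtained the larger ratio $1-1/\eu$ against a tighter benchmark, a configuration LP; see \cite{DGM} for a recent extension. That LP has exponential size and is solved by the ellipsoid method with a separation oracle. A separate argument is needed to show that it bounds the offline optimum.

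For a single buyer, Brubach et al.~\cite{BGMMS} showed that a $1-1/\eu$ share of every edge's LP value is attainable, using dependent rounding~\cite{GKPS} and a duality theorem of Lee and Singla~\cite{LS}. Combining this with the edge-attenuation framework of \cite{BSSX} is the shortest earlier route to $0.46$ that we know. Our first algorithm reaches the same constant as that route, with an explicit rule in place of the dependent rounding, the duality, and the simulations.

\subsection{Preliminaries}

We write $\partial(z)$ for the edges at a vertex $z$, and $a^+=\max(a,0)$. An item is \emph{safe at $t$} if it has been neither matched nor discarded before round $t$, and an edge is safe if its item is. We assume exact sampling from elementary distributions. Three constants recur:
\[
\alpha=\int_0^1\eu^{-s}\,ds=1-\frac1\eu,\qquad
b=\int_0^1 s\eu^{-s}\,ds=1-\frac2\eu,\qquad
\beta=\alpha+b<1 .
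\]

\hdr{Benchmark Linear Program (LP).}
Let $\LP$ be the maximum of $\sum_e w_ef_ep_e$ subject to
\[
\sum_{e\in\partial(u)}f_ep_e\le1,\qquad
\sum_{e\in\partial(v)}f_ep_e\le r_v,\qquad
\sum_{e\in\partial(v)}f_e\le t_vr_v,\qquad
0\le f_e\le r_v\quad(e\in\partial(v))
\]
for all $u\in U$ and $v\in V$. For any probing algorithm, even one that sees all arrivals in advance, the expected numbers of probes of the edges form a feasible solution whose value is the algorithm's expected weight~\cite{Bansal}. An algorithm that earns $c\cdot\LP$ is therefore $c$-competitive.

Fix an optimal solution $\mathbf f$. For $e=(u,v)$, put
\[
g_e=\frac{f_e}{r_v},\qquad x_e=g_ep_e,\qquad
F_u=\sum_{e\in\partial(u)}f_ep_e\le1,\qquad
W_u=\sum_{e\in\partial(u)}w_ef_ep_e .
\]
Then $\LP=\sum_uW_u$, and every star of edges at $v$ satisfies
\begin{equation}\label{eq:star}
\sum_e g_ep_e\le1,\qquad \sum_e g_e\le t_v,\qquad 0\le g_e\le1 .
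\end{equation}

\hdr{The Main Theorem.}
A \emph{black box} takes any star and any vector $\mathbf g$ satisfying \eqref{eq:star}, and probes the star within its timeout. It has \emph{Property B} with function $R$ if it always probes each edge $e$ with probability at least $g_eR(\lambda_e)$, where $\lambda_e=\sum_{e'\ne e}g_{e'}p_{e'}$. Here $R$ must be non-increasing and convex on $[0,1]$, with bounded derivative.

\begin{theorem}[\cite{BSSX}]\label{thm:main}
There is an online algorithm with expected weight at least $0.4621\cdot\LP$. More generally, suppose that some black box has Property B with function $R$, and let $h$ solve $h'=-hR(h)$ with $h(0)=1$. Then for every $\epsilon>0$ there is an online algorithm with expected weight at least $(1-h(1)-\epsilon)\cdot\LP$.
\end{theorem}

The first statement is the case $R(z)=1-z/2$. In \cite{BSSX} the guarantee is stated for a particular attenuation procedure and derived as $n\to\infty$. We prove it with different algorithms, in polynomial time, for every $n$, and with $\epsilon=0$. We make no claim about the original procedure, whose analysis uses a negative-correlation inequality that can fail (Appendix~\ref{app}).

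\hdr{Our Contributions.}
The main step is Lemma~\ref{lem:list}: within the timeout, we can produce the same match distribution as if the edges had been chosen for probing by independent coins. Its rule probes first in the runs that have used the fewest probes. This idea comes from Alaei's magician~\cite{Alaei}, and the two-value invariant also appears in online level-set rounding~\cite{NSW}. Our observation is that the invariant survives conditioning on the buyer being unmatched.

Lemma~\ref{lem:box} then orders the edges using the exponential weights of Ehsani et al.~\cite{EHKS} and Lee and Singla~\cite{LS}. The ratio $0.4621$ needs only Lemma~\ref{lem:list}, Lemma~\ref{lem:box}(a), and the sum in Section~\ref{sec:basic}.

For the general statement, Section~\ref{sec:prices} reaches a ratio above $1/2$ with decreasing prices in the style of \cite{EHKS} and a closed-form version of the vertex attenuation of \cite{BSSX}. Section~\ref{sec:limit} shows that $1-h(1)$ is always below $1/2$. The proofs rely on no outside results.

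\section{Offline Black Box}

Throughout this section we fix one star with a vector $\mathbf g$ satisfying \eqref{eq:star}, and write $x_e=g_ep_e$.

\hdr{Probing a Fixed List.}

\begin{lemma}\label{lem:list}
For any list of distinct edges $1,\dots,k$ of the star, there is a strategy that never makes more than $t_v$ probes and matches each edge $i$ with probability exactly $x_i\prod_{j<i}(1-x_j)$.
\end{lemma}

\begin{proof}
We go through the list and stop at the first success. It suffices to probe each edge $i$ with probability $g_i$, conditional on reaching it. Let $N$ be the number of probes made before edge $i$. We maintain the following invariant, which is trivial for $i=1$:
\begin{quote}
Conditional on reaching edge $i$, the count $N$ is supported on at most two consecutive integers, and its mean is at most $g_1+\dots+g_{i-1}$.
\end{quote}
Condition on reaching edge $i$, and say that $N=m$ with probability $a>0$ and $N=m+1$ otherwise. Probe the edge with probability
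\[
\frac{\min(g_i,a)}{a}\quad\text{if }N=m,\qquad\qquad
\frac{(g_i-a)^+}{1-a}\quad\text{if }N=m+1 .
\]
The total probability of a probe is $g_i$. The new count $N'$ lies in $\{m,m+1\}$ if $g_i\le a$, and in $\{m+1,m+2\}$ otherwise. Since $\E N'\le g_1+\dots+g_i\le t_v$, we have $N'\le\lceil\E N'\rceil\le t_v$.

Runs that probe edge $i$ have $N'\ge m+1$, and the other runs have $N'\le m+1$. Conditioning on reaching edge $i+1$ multiplies the relative weight of the former by $1-p_i$. This cannot increase the mean of $N'$, so the invariant is preserved.
\end{proof}

The strategy updates $(m,a)$ by Bayes' rule, with a constant number of operations per edge.

\hdr{Choosing the List.}
Ignore edges with $x_e=0$, and let $X=\sum_ex_e\le1$. The function $s\mapsto\eu^{-x_es}$ is a probability density on $[0,\tau_e]$, where
\[
\tau_e=-\frac{\ln(1-x_e)}{x_e}\ge1+\frac{x_e}2\qquad(\tau_e=\infty\text{ if }x_e=1).
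\]
The caller labels each edge \emph{ordinary} or \emph{preferred}. Preferred edges are used only in Section~\ref{sec:prices}.

\begin{alg}\label{alg:box}\leavevmode
\begin{enumerate}
\item Independently draw a time $s_e$ from the above density for each edge $e$, and a cutoff $\theta\in[0,1]$ with $\Pr[\theta\ge s]=\eu^{-(1-X)s}$ for $s\in[0,1]$.
\item Drop the ordinary edges with $s_e>\theta$. List the remaining edges by increasing time, and probe them as in Lemma~\ref{lem:list}.
\end{enumerate}
\end{alg}

\begin{lemma}\label{lem:box}
Let $\lambda_e=X-x_e$. Algorithm~\ref{alg:box} matches
\begin{enumerate}
\item[(a)] each ordinary edge $e$ with probability exactly $\alpha x_e$;
\item[(b)] each preferred edge $e$ with probability at least $\big(\alpha+b(1-\lambda_e-x_e/2)\big)x_e\ge\alpha x_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every edge $e'$ and every $s\ge0$,
\begin{equation}\label{eq:clock}
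1-x_{e'}\Pr[s_{e'}<s]=\eu^{-x_{e'}\min(s,\tau_{e'})} .
\end{equation}

(a) Given $s_e=s\le\theta$, the edges listed before $e$ are exactly those with $s_{e'}<s$. By Lemma~\ref{lem:list}, independence, and \eqref{eq:clock}, edge $e$ is matched with probability
\[
x_e\int_0^1\eu^{-x_es}\,\eu^{-(1-X)s}\prod_{e'\ne e}\eu^{-x_{e'}s}\,ds
=x_e\int_0^1\eu^{-s}\,ds=\alpha x_e .
\]

(b) Now $e$ is always listed, and only edges with $s_{e'}<s_e$ can precede it. The same calculation gives probability at least $x_e\int_0^{\tau_e}\eu^{-Xs}ds$, and
\[
\int_0^{\tau_e}\eu^{-Xs}ds
\ge\int_0^1\eu^{-s}\big(1+(1-X)s\big)ds+\int_1^{1+x_e/2}\eu^{-s}ds
=\alpha+b(1-X)+\frac{1-\eu^{-x_e/2}}{\eu} .
\]
By concavity, the last term is at least $x_e(1-\eu^{-1/2})/\eu\ge0.14\,x_e\ge bx_e/2$.
\end{proof}

\section{Algorithms for Online Matching with Timeouts}

\subsection{The Black Box Alone}\label{sec:basic}

\begin{alg}\label{alg:basic}
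When a buyer arrives, run Algorithm~\ref{alg:box} on its safe edges, with all edges ordinary.
\end{alg}

The analysis is the edge-attenuation calculation of \cite{BSSX}, now with exact probabilities.

\begin{theorem}\label{thm:basic}
Algorithm~\ref{alg:basic} matches every edge $e$ with probability at least $(1-\eu^{-\alpha})f_ep_e$. In particular, its expected weight is at least $0.4685\cdot\LP$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:box}(a), whatever the history, a safe edge $e=(u,v)$ is matched in the current round with probability $(r_v/n)\alpha x_e=\alpha f_ep_e/n$. Hence $u$ is safe at $t$ with probability $(1-\alpha F_u/n)^{t-1}$. Since $F_u\le1$,
\[
\Pr[e\text{ is matched}]\ge\sum_{t=1}^n\frac{\alpha f_ep_e}{n}\Big(1-\frac\alpha n\Big)^{t-1}
=\Big(1-\Big(1-\frac\alpha n\Big)^n\Big)f_ep_e\ge(1-\eu^{-\alpha})f_ep_e .\qedhere
\]
\end{proof}

This proves the first statement of Theorem~\ref{thm:main}.

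\subsection{The Black Box with Prices}\label{sec:prices}

As items disappear, $\lambda_e$ falls, and Lemma~\ref{lem:box}(b) offers more than $\alpha x_e$. We accept the extra probability on edges whose weight is at least the item's current price. For $0\le t\le n$ and $u\in U$, define
\[
c_t=1-\Big(1-\frac\beta n\Big)^{n-t},\qquad
\delta_u=\frac{\alpha(1-F_u)}{n-\alpha F_u} .
\]
The value $\delta_u\in[0,1]$ is chosen so that $(1-\alpha F_u/n)(1-\delta_u)=1-\alpha/n$.

\begin{alg}\label{alg:prices}
In each round $t$:
\begin{enumerate}
\item Run Algorithm~\ref{alg:box} on the safe edges of the arriving buyer, with $e=(u,v)$ preferred if $w_e\ge c_tW_u$ and ordinary otherwise.
\item Discard each remaining safe item $u$ independently with probability $\delta_u$.
\end{enumerate}
\end{alg}

\begin{theorem}\label{thm:prices}
Algorithm~\ref{alg:prices} earns expected weight at least $0.5017\,W_u$ at every item $u$, and hence at least $0.5017\cdot\LP$ in total.
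\end{theorem}

\begin{proof}
\emph{Survival.} Given the history, a safe item $u$ is matched in the current round with some probability $\mu_u\ge\alpha F_u/n$, by Lemma~\ref{lem:box}. So it is discarded with probability $(1-\mu_u)\delta_u\le\alpha(1-F_u)/n$, and it stays safe with probability at most $1-\alpha/n$. Two safe items $u\ne u'$ both stay safe with probability
\[
(1-\mu_u-\mu_{u'})(1-\delta_u)(1-\delta_{u'})\le(1-\alpha/n)^2,
\]
because $1-\mu_u-\mu_{u'}\le(1-\mu_u)(1-\mu_{u'})$. Put $\rho_t=(1-\alpha/n)^{t-1}$. Then a given item is safe at $t$ with probability at most $\rho_t$, and a given pair with probability at most $\rho_t^2$. Also $1/\rho_t\le(1+\frac{\alpha}{n-\alpha})^{n-1}\le\eu^\alpha<2$.

\smallskip
\emph{One round.} Fix $u$ and $t$, and let
\[
\gamma=\Pr[u\text{ is safe at }t],\qquad \eta=b(\gamma-\rho_t^2)^+,\qquad \pi=c_tW_u .
\]
For $e=(u,v)$, let $\lambda_e$ be the sum of $x_{e'}$ over the other edges of $v$ that are safe at $t$. The pair bound and the inequality $\gamma/2\le\rho_t^2$ give
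\[
\E\big[\mathbf 1_{\{u\text{ safe at }t\}}(1-\lambda_e-x_e/2)\big]
\ge\gamma-(1-x_e)\rho_t^2-x_e\rho_t^2=\gamma-\rho_t^2 .
\]
The left side is also nonnegative. By Lemma~\ref{lem:box}, the probability that $e$ is matched in round $t$ is therefore at least $(\alpha\gamma+\eta)f_ep_e/n$ if $w_e\ge\pi$, and at most this value if $w_e<\pi$. Multiplying by $w_e-\pi$ and summing,
\begin{equation}\label{eq:surplus}
\sum_{e\in\partial(u)}(w_e-\pi)\Pr[e\text{ is matched in round }t]\ge\frac{(\alpha\gamma+\eta)(W_u-F_u\pi)}n .
\end{equation}

Let $Z_t$ equal $c_tW_u$ if $u$ is still safe after round $t$, and the weight earned at $u$ otherwise. If $u$ is safe at $t$, then $Z_t-Z_{t-1}$ has three parts: the price falls by $(c_{t-1}-c_t)W_u=\beta(W_u-\pi)/n$, a match along $e$ adds $w_e-\pi$, and a discard subtracts $\pi$. If $u$ is not safe at $t$, then $Z_t=Z_{t-1}$. By \eqref{eq:surplus},
\begin{align*}
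n\,\E[Z_t-Z_{t-1}]
&\ge(\alpha\gamma+\eta)(W_u-F_u\pi)-\alpha\gamma(1-F_u)\pi-\beta\gamma(W_u-\pi)\\
&\ge(\eta-b\gamma)(W_u-\pi)\\
&\ge-b\rho_t^2\,(1-\beta/n)^{n-t}\,W_u .
\end{align*}

\emph{Summation.} We have $Z_0=c_0W_u$, and $Z_n$ is the weight earned at $u$ because $c_n=0$. Summing over the rounds gives $\E Z_n\ge(1-y_n)W_u$, where
\[
y_0=1,\qquad y_t=(1-\beta/n)\,y_{t-1}+b\rho_t^2/n .
\]
Let $H(s)=(\eu-1)\eu^{-\beta s}-(\eu-2)\eu^{-2\alpha s}$. It satisfies $H(0)=1$ and $H'(s)=-\beta H(s)+b\eu^{-2\alpha s}$. It is convex for $s\ge0$, since $\beta<2\alpha$ and $(\eu-1)\beta^2>1.3>4(\eu-2)\alpha^2$. If $y_{t-1}\le H(s)$ for $s=(t-1)/n$, then $\rho_t\le\eu^{-\alpha s}$ gives
\[
y_t\le H(s)+H'(s)/n\le H(t/n).
\]
By induction, $y_n\le H(1)<0.4983$.
\end{proof}

\section{Upper Bound for All Black Boxes}\label{sec:limit}

\begin{lemma}\label{lem:limit}
If a black box has Property B with function $R$, then $1-h(1)<1/2$.
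\end{lemma}

\begin{proof}
Take a star with $k$ edges, $p_e=1/k$, $g_e=1$, and timeout $k$. The black box finds a match with probability at least $R(1-1/k)$, while even probing every edge succeeds only with probability $1-(1-1/k)^k$. Taking $k=2$, $k=3$, and $k\to\infty$ gives
\[
R(1/2)\le3/4,\qquad R(2/3)\le19/27,\qquad R(1)\le\alpha .
\]
Let $L$ interpolate these three bounds piecewise linearly. By convexity, $R\le L$ on $[1/2,1]$, so $-h'\le hL(h)$ while $h$ lies in this interval. On a piece where $L(z)=A-Bz$, the function $1/(zL(z))$ has antiderivative $A^{-1}\ln(z/L(z))$. The time $h$ needs to fall from $1$ to $1/2$ is thus at least
\[
\int_{1/2}^1\frac{dz}{zL(z)}
=\frac98\ln\frac{27}{19}+\frac1{19/9-2\alpha}\ln\frac{19}{18\alpha}
>0.3953+0.6054>1 .\qedhere
\]
\end{proof}

By Theorem~\ref{thm:prices} and Lemma~\ref{lem:limit}, Algorithm~\ref{alg:prices} earns at least $(1-h(1))\cdot\LP$ for every admissible $R$. This completes the proof of Theorem~\ref{thm:main}.

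\section{Conclusion and Future Directions}

Tracking the number of probes conditional on failure gives exact matching probabilities, so nothing has to be estimated by simulation. It would be interesting to close the gap between $0.5017$ and the upper bound $0.5101$ of \cite{FMS} by an argument of similar length. Another direction is to apply Lemma~\ref{lem:list} to models with timeouts on both sides, which we have not treated.

\appendix
\section{Safe Items Can Be Positively Correlated}\label{app}

This example is not used in our proofs. The vertex-attenuation analysis in the arXiv version of \cite{BSSX} asserts that, when the black box is run in every round, the events that two items are safe are negatively correlated. The combined framework there reuses this analysis.

Take two items and one type of rate $1$ and timeout $2$, joined to both with $p_e=1/2$ and $f_e=1$. All other types are isolated. The black box of \cite{BSSX} probes the safe edges in uniformly random order. In each round, a safe item is then matched with probability $3/(8n)$ if the other item is safe, and $1/(2n)$ if it is not. As $n\to\infty$, both items are safe in the last round with probability tending to $\eu^{-3/4}>0.47$. For a single item the limit is
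\[
\eu^{-3/4}+\int_0^1\tfrac38\,\eu^{-3s/4}\,\eu^{-(1-s)/2}\,ds=\tfrac12\big(3\eu^{-1/2}-\eu^{-3/4}\big),
\]
whose square is below $0.46$. The two events are thus positively correlated for large $n$. The proof of Theorem~\ref{thm:prices} is unaffected, since it compares the joint probability only with the explicit bound $\rho_t^2$.

\end{document}
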